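\documentclass[11pt, a4paper]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{cite}
\usepackage{indentfirst}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Uniqueness of the infinite cluster for positively associated percolation without finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every translation-invariant site percolation on $\Z^d$ that satisfies the FKG inequality and has summable two-point correlations has at most one infinite cluster. No finite energy, insertion tolerance, Markov property or sprinkling is assumed. It is even enough that the correlations in a box of radius $n$ sum to $o(\log\log n)$. We also show that some quantitative assumption is necessary: for every $d\geq 3$ we construct a mixing FKG percolation, invariant under all symmetries of $\Z^d$ and with polynomially decaying correlations, that has infinitely many infinite clusters. Thus the planar uniqueness theorem of Gandolfi, Keane, and Russo \cite{GKR88} is false in every higher dimension, and becomes true under a condition on the two-point function alone.
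\end{abstract}

\section{Introduction}

This article concerns translation-invariant site-percolation measures $\P$ on $\{0,1\}^{\Z^d}$ that are \emph{positively associated}, that is, satisfy the FKG inequality; precise definitions are given in Section~\ref{sec:Def}. The class contains the output of any monotone automaton run on i.i.d.\ data, attractive spin systems started from a product measure, and excursion sets of positively correlated Gaussian fields. Let $\cN$ be the number of infinite open clusters of $\omega\sim\P$, and let
\[
\chi(n):=\sum_{x\in[-n,n]^d\cap\Z^d}\Cov(\omega_o,\omega_x),
\]
where $o$ is the origin. When $\chi$ is bounded, $\P$ is said to have \emph{finite susceptibility}. This condition involves only the states of pairs of vertices, and not their connectivity.

That $\cN\leq 1$ for Bernoulli percolation is a theorem of Aizenman, Kesten, and Newman \cite{AKN87}. The standard tool for dependent models is the argument of Burton and Keane \cite{BK89}; see \cite{HJ06} for a survey. It requires \emph{insertion tolerance}: one must be able to open a vertex while leaving all the others as they are. When this fails, uniqueness has been obtained from the structure of the model at hand. Examples are the vacant set of random interlacements \cite{Tex09}, the complement of the infinite Bernoulli cluster \cite{GHK14}, and level sets of smooth Gaussian fields \cite{Sev24}.

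Our starting point is the recent work of Panagiotis and Stauffer \cite{PS26}, who proved uniqueness in the supercritical phase of monotone automata with connected avalanches, such as the Abelian sandpile. There, insertion tolerance is required of the input of the automaton rather than its output, and the proof compares three values of a parameter. This raises the question of how far monotonicity by itself can replace insertion tolerance. In the plane it does so entirely. Gandolfi, Keane, and Russo \cite{GKR88} proved that $\cN\leq1$ for every positively associated measure on $\Z^2$ that is invariant under translations and axis reflections and is ergodic under each coordinate shift. Their proof is topological, and we are not aware of an earlier counterpart for $d\geq 3$. Our main result provides one. Properties \textbf{P1} and \textbf{P2} below are translation invariance and positive association.

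\begin{theorem}\label{thm:main}
Let $d\geq 2$, and let $\P$ satisfy \textbf{P1} and \textbf{P2}. If $\P$ has finite susceptibility or, more generally, if
\begin{equation}\label{eq:hyp}
\liminf_{n\to\infty}\frac{\chi(n)}{\log\log n}=0,
\end{equation}
then $\P(\cN=0)=1$ or $\P(\cN=1)=1$.
\end{theorem}

The theorem is about a single measure, so it makes no distinction between critical and supercritical parameters. Its hypotheses are unchanged when open and closed are swapped, so it also applies to closed clusters. Our second result shows that, outside the plane, \eqref{eq:hyp} cannot be replaced by symmetry and mixing.

\begin{theorem}\label{thm:counter}
For every $d\geq3$ there is a mixing measure $\P$, satisfying \textbf{P2} and invariant under all automorphisms of $\Z^d$, such that
\[
\Cov(\omega_o,\omega_x)\leq |x|^{-1+o(1)},\qquad \chi(n)=O(n^2),\qquad\text{and}\qquad \P(\cN=\infty)=1.
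\]
\end{theorem}

We prove Theorem~\ref{thm:main} in three steps. By positive association, conditioning a box to be open can be realised by adding vertices to $\omega$. The added set plays the role of an avalanche, and its expected size is controlled by $\chi$. We then use a quantitative form of the Burton--Keane argument, Proposition~\ref{prop:thin}, which says that an avalanche that merges three infinite clusters has at least $c\log\log n$ vertices within distance $n$. A comparison of densities excludes $\cN=2$. For Theorem~\ref{thm:counter}, we close the walls of a Poisson family of thin hollow tubes, each shaped like a crumpled two-dimensional net. The walls isolate the inside of each tube, and the crumpling prevents the other tubes from cutting it into finite pieces.

\section{Definitions}\label{sec:Def}

We write $|\cdot|$ for the supremum norm, and all distances, diameters and Lipschitz constants refer to this norm. For a finite set, $|\cdot|$ is its cardinality. Let $B_n(x)=\{y\in\Z^d:|y-x|\leq n\}$, $\partial B_n(x)=\{y\in\Z^d:|y-x|=n\}$ and $B_n=B_n(o)$. We identify $\omega\in\{0,1\}^{\Z^d}$ with its set of open vertices. Clusters are taken with respect to nearest-neighbour adjacency. A function is \emph{local} if it depends on finitely many coordinates, and $\tau_x$ denotes translation by $x$. The letter $C$ stands for a finite constant that may change from line to line.

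\textbf{Definition of the class of measures.} We work with probability measures $\P$ on $\{0,1\}^{\Z^d}$ having the following two properties:
\begin{enumerate}
\item[\textbf{P1}] \textbf{(Translation invariance)} $\tau_x\omega$ has law $\P$ for every $x\in\Z^d$,
\item[\textbf{P2}] \textbf{(Positive association)} $\Cov(f,g)\geq0$ for all increasing local functions $f$ and $g$.
\end{enumerate}
By \textbf{P2}, the function $\chi$ is non-decreasing. We call $\P$ \emph{mixing} if $\P(\mathcal A\cap\tau_x\mathcal A')\to\P(\mathcal A)\P(\mathcal A')$ as $|x|\to\infty$ for all local events $\mathcal A,\mathcal A'$. A mixing measure is ergodic under every non-zero translation.

\begin{example}
Every finitely dependent measure satisfying \textbf{P1} and \textbf{P2} has finite susceptibility. Theorem~\ref{thm:main} covers all of them, whether or not they are local functions of independent variables.
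\end{example}

\begin{example}
Let $\omega=T(\xi)$, where $\xi$ is an i.i.d.\ real-valued field and $T$ is increasing and commutes with translations. Then \textbf{P1} holds, and \textbf{P2} is Harris' inequality. Suppose that $\omega_o$ agrees with some $\{0,1\}$-valued function of $\xi|_{B_n}$ outside an event of probability $\varepsilon_n$. Then $\Cov(\omega_o,\omega_x)\leq4\varepsilon_n$ for $|x|>2n$, so the theorem applies if $\sum_n n^{d-1}\varepsilon_n<\infty$. The occupation-threshold and connectivity assumptions of \cite{PS26} are not needed here.
\end{example}

\begin{example}
Run a translation-invariant attractive spin system of finite range, such as the zero-temperature Ising dynamics, from an i.i.d.\ configuration. At any fixed time its law satisfies \textbf{P1} and \textbf{P2} and has exponentially decaying correlations \cite[Chapters I and II]{Lig85}. Hence, at that time, each spin value has at most one infinite cluster almost surely.
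\end{example}

\section{Proof of main result}\label{sec:main}

The Burton--Keane argument shows that a cluster of an invariant percolation on $\Z^d$ cannot be split into three infinite parts by deleting finitely many vertices. We begin by bounding from below how many deletions are needed. This part does not use positive association.

\begin{proposition}\label{prop:thin}
Let $\omega\subset\omega'$ be random configurations, and suppose that the law of $\omega'$ is absolutely continuous with respect to a measure $\P$ satisfying \textbf{P1}. Almost surely, if the cluster of $o$ in $\omega'$ contains three distinct infinite clusters of $\omega$, then
\[
\liminf_{n\to\infty}\frac{|(\omega'\setminus\omega)\cap B_n|}{\log\log n}\geq\frac1{\log(d+1)}.
\]
\end{proposition}

\begin{proof}
For a configuration $\eta$, let $K_n(x)$ be the component of $x$ in $\eta\cap B_n(x)$, which is empty if $x$ is closed. For integers $r\geq1$ and $R\geq12r$, let $\mathcal T_{r,R}(x)$ be the event that at least three components of $K_R(x)\setminus K_r(x)$ meet $\partial B_R(x)$. We claim that
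\begin{equation}\label{eq:trif}
\P(\mathcal T_{r,R}(o))\leq C r^d/R,
\end{equation}
where $C$ depends only on $d$.

Let $\Lambda=B_{\lfloor R/2\rfloor}$ and $X=\{x\in3r\Z^d:|x|\leq R/4\}$, so that $|X|\geq(R/12r)^d$. The boxes $B_r(x)$ with $x\in X$ are disjoint and contained in $\Lambda\setminus\partial\Lambda$, and $\Lambda\subset B_{R-1}(x)$ for each of these $x$. Let $X'$ be the set of $x\in X$ for which $\mathcal T_{r,R}(x)$ occurs. The sets $K_r(x)$, $x\in X'$, are disjoint and connected. We can therefore choose a forest $F$, made of one spanning tree of each component of $\eta\cap\Lambda$, in which each of these sets induces a subtree. Let $F'$ be the union of all paths of $F$ that join two vertices of $\partial\Lambda$.

Fix $x\in X'$. Each of the three components in the definition of $\mathcal T_{r,R}(x)$ is adjacent to $K_r(x)$ and leaves $\Lambda$. It thus contains a path in $\Lambda$ from a neighbour of $K_r(x)$ to $\partial\Lambda$. The endpoints $b_1,b_2,b_3\in\partial\Lambda$ of these paths lie in one component of $\eta\cap\Lambda$. That component is contained in $K_R(x)$, so every path in it between two of the $b_i$ meets $K_r(x)$. Consequently, the three paths of $F$ between the $b_i$, together with $K_r(x)$, are pairwise intersecting subtrees of a tree, and so they share a vertex. This vertex lies in $K_r(x)$, is not one of the $b_i$, and has degree at least $3$ in $F'$. A finite forest has at least as many leaves as vertices of degree at least $3$, and the leaves of $F'$ lie in $\partial\Lambda$. Hence $|X'|\leq|\partial\Lambda|\leq CR^{d-1}$. Taking expectations and using \textbf{P1} gives \eqref{eq:trif}.

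Now set $r_0=12$ and $r_{j+1}=r_j^{d+1}$. By \eqref{eq:trif}, the Borel--Cantelli lemma and absolute continuity, $\omega'$ almost surely belongs to only finitely many of the events $\mathcal T_{r_j,r_{j+1}}(o)$. Write $K_n$ for $K_n(o)$ computed in $\omega'$, and suppose that the cluster of $o$ in $\omega'$ contains distinct infinite clusters $\mathcal C_1,\mathcal C_2,\mathcal C_3$ of $\omega$. For all large $j$, the set $K_{r_j}$ meets each $\mathcal C_i$. Following an infinite path of $\mathcal C_i$ from there, we find a vertex $v_i\in\mathcal C_i\cap K_{r_{j+1}}\cap\partial B_{r_{j+1}}$. If $K_{r_{j+1}}\setminus K_{r_j}$ were contained in $\omega$, then $v_1,v_2,v_3$ would lie in different components of it, and $\omega'$ would belong to $\mathcal T_{r_j,r_{j+1}}(o)$.

It follows that all but finitely many of the disjoint sets $K_{r_{j+1}}\setminus K_{r_j}$ meet $\omega'\setminus\omega$. Thus $|(\omega'\setminus\omega)\cap B_{r_j}|\geq j-j_0$ for all $j$ and some random $j_0<\infty$. Since $\log\log r_j=j\log(d+1)+\log\log12$, the proposition follows.
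\end{proof}

We will also use Strassen's theorem \cite{Str65}: if $\E'[g]\geq\E[g]$ for all increasing local functions $g$, then there is a coupling of $\omega\sim\P$ and $\omega'\sim\P'$ with $\omega\subset\omega'$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho=\P(\omega_o=1)$, which we may assume to be positive. There are three steps.

\textbf{Step 1:} We show that $\P$ is ergodic and construct a substitute for insertion. For a finite non-empty set $S$, let $f_S=\prod_{x\in S}\omega_x$. The function $\sum_{x\in S}\omega_x-f_S$ is increasing, so \textbf{P2} gives
\begin{equation}\label{eq:newman}
0\leq\Cov(f_S,g)\leq\sum_{x\in S}\Cov(\omega_x,g)
\end{equation}
for every increasing local $g$. This is a case of Newman's inequality \cite{New80}. For $S\subset B_r$, two applications of \eqref{eq:newman} yield
\[
\Var\Big(\frac1{|B_n|}\sum_{x\in B_n}f_{S+x}\Big)\leq\frac{|S|^2\,\chi(2n+2r)}{|B_n|}.
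\]
By \eqref{eq:hyp} and the monotonicity of $\chi$, the right-hand side tends to $0$ along a subsequence. By the mean ergodic theorem, the conditional expectation of $f_S$ given the invariant $\sigma$-algebra is constant. The $f_S$ and the constants span the local functions, so $\P$ is ergodic. In particular, $\cN$ is almost surely constant.

Next, fix $r$ and let $\P^r$ be $\P$ conditioned on $B_r\subset\omega$. This event has probability at least $\rho^{|B_r|}>0$ by \textbf{P2}. By \textbf{P2} and Strassen's theorem, we can couple $\omega\sim\P$ and $\omega'\sim\P^r$ so that $\omega\cup B_r\subset\omega'$. Under this coupling, \eqref{eq:newman} gives
\[
\E[\omega'_y-\omega_y]=\frac{\Cov(f_{B_r},\omega_y)}{\E[f_{B_r}]}\leq\rho^{-|B_r|}\sum_{x\in B_r}\Cov(\omega_x,\omega_y)
\]
for every $y$, and hence
\begin{equation}\label{eq:avalanche}
\E\,|(\omega'\setminus\omega)\cap B_n|\leq\rho^{-|B_r|}\,|B_r|\,\chi(n+r).
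\end{equation}
Note also that $\P^r$ is absolutely continuous with respect to $\P$.

\textbf{Step 2:} Suppose that $\cN\geq3$ almost surely. Choose $r$ such that, with positive probability, three distinct infinite clusters of $\omega$ meet $B_r$. On this event they all lie in the cluster of $o$ in $\omega'$. Proposition~\ref{prop:thin} and Fatou's lemma give
\[
\liminf_{n\to\infty}\frac{\E\,|(\omega'\setminus\omega)\cap B_n|}{\log\log n}>0.
\]
In view of \eqref{eq:avalanche}, this contradicts \eqref{eq:hyp}.

\textbf{Step 3:} It remains to exclude $\cN=2$. The \emph{density} of a set $V\subset\Z^d$ is $\lim_n|V\cap B_n|/|B_n|$, when the limit exists. We recall the following standard consequence of \textbf{P1}:
\begin{equation}\label{eq:density}
\text{if $\cN$ is a.s.\ a finite constant, then a.s.\ every infinite cluster has positive density.}
\end{equation}
Indeed, pick one infinite cluster $\mathcal C$ uniformly at random. It is a translation-invariant random set. By the ergodic theorem its density exists, and for each $x$ it equals the conditional probability of $\{x\in\mathcal C\}$ given the invariant $\sigma$-algebra. Hence $\mathcal C$ is almost surely empty on the event that its density vanishes, and that event is null.

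Suppose that $\cN=2$ almost surely. By ergodicity, the larger of the two densities is a constant $\alpha$. Choose $r$ such that both infinite clusters meet $B_r$ with positive probability. On this event, one cluster of $\omega'$ contains both of them, so by \eqref{eq:density} it contains a set of density strictly greater than $\alpha$. This has probability $0$ under $\P$, hence also under $\P^r$, a contradiction.
\end{proof}

\begin{remark}
Under finite susceptibility, \eqref{eq:avalanche} shows that $\omega'\setminus\omega$ is almost surely finite. Modifications with finite side effects are also used in place of finite energy in \cite{GHK14}. For finitely dependent measures, a related combination of positive association and independence appears in \cite{KSS24}.
\end{remark}

\section{Proof of non-uniqueness}\label{sec:counter}

Throughout this section $d\geq3$. We fix the scales
\[
L_1=100,\qquad A_k=1000L_k,\qquad M_k=2^{k+1}A_k,\qquad L_{k+1}=10M_k\qquad(k\geq1),
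\]
and note that $\log L_k\sim\frac12k^2\log2$.

We will bound the probability of long obstructions through sparse subsets indexed by a binary tree, an idea taken from the study of random interlacements \cite{Szn12,Rat15}. A \emph{$0$-fork rooted at $y$} is the set $\{y\}$. For $k\geq1$, a \emph{$k$-fork rooted at $y$} is the union of two $(k-1)$-forks, rooted at $y$ and at a point $y'$ with $|y-y'|=L_k$. A $k$-fork has $2^k$ points, all within distance $L_1+\dots+L_k$ of its root. This radius is at most $L_{k+1}/100$, and for $k\geq1$ it is at most $2L_k$. We use forks both in $\R^d$ and in $\Z^2$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
There are four steps. The measure depends on an integer $m\geq3$, which is chosen in Step 4.

\textbf{Step 1:} We construct the measure. Independently for each $k\geq1$, choose $s_k$ uniformly in $\{0,\dots,M_k-1\}^2$, assign independent uniform values in $[0,A_k]$ to the points of $s_k+M_k\Z^2$, and let $g_k:\Z^2\to[0,A_k]$ be their bilinear interpolation. The field $g_k$ is stationary and $2^{-k}$-Lipschitz. Conditionally on $s_k$, it has two further properties:
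\begin{enumerate}
\item[\textbf{G1}] its restrictions to two sets at distance greater than $2M_k$ are independent,
\item[\textbf{G2}] each $g_k(a)$ has a density bounded by $4/A_k$.
\end{enumerate}
The second holds because one of the four interpolation weights is at least $1/4$.

Let $(\xi_a)_{a\in\Z^2}$ be independent and uniform in $[0,1]^d$, and independent of the $g_k$. Given $z\in\R^d$ and a $1$-Lipschitz function $h:\Z^2\to\R$, define
\[
p(a)=z+(a,h(a),0,\dots,0),\qquad\Phi(a)=p(a)+\xi_a\qquad(a\in\Z^2).
\]
We call the points $p(a)$ \emph{anchors}. They satisfy
\begin{equation}\label{eq:iso}
|p(a)-p(b)|=|a-b|\qquad\text{for all }a,b\in\Z^2.
\end{equation}
The \emph{star} of $a$ is the union of the four segments $[\Phi(a),\Phi(b)]$, where $b$ is a neighbour of $a$. It lies within distance $2$ of $p(a)$. The \emph{net} $\Gamma$ is the union of all the stars.

Let $\nu$ be the $\sigma$-finite measure obtained by taking $h=\sum_{k\geq1}(g_k-g_k(0))$ and, independently, $z$ according to Lebesgue measure on $[0,1)^2\times\R^{d-2}$. The induced measure on nets is invariant under translations of $\R^d$. Indeed, after a translation we can return the first two coordinates of $z$ to $[0,1)^2$ by shifting the index $a$ and adding a constant to $z_3$. This preserves $\nu$, because $\xi$ and the increments of $h$ are stationary. Moreover, the intensity of anchors under $\nu$ is Lebesgue measure, so for each $y\in\R^d$,
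\begin{equation}\label{eq:anchor}
\nu(\text{some anchor is within distance $5$ of $y$})\leq10^d.
\end{equation}
Let $\bar\nu$ be the average of the images of $\nu$ under the signed permutations of the coordinates.

The \emph{tube} $U$ of a net $\Gamma$ is the set of vertices of $\Z^d$ within distance $1$ of the dilated set $m\Gamma$. Its \emph{wall} $W$ is the set of vertices outside $U$ that have a neighbour in $U$. If $x\in U\cup W$, then some anchor is within distance $5$ of $x/m$. Together with \eqref{eq:iso}, this shows that for $n\geq1$,
\begin{equation}\label{eq:growth}
|(U\cup W)\cap B_n|\leq Cn^2,
\end{equation}
where $C$ depends only on $d$ and $m$. Finally, let $\Pi$ be a Poisson process of nets with intensity $\bar\nu$, and declare a vertex open if it lies in no wall of $\Pi$. The law $\P$ of the resulting configuration is invariant under all automorphisms of $\Z^d$.

\textbf{Step 2:} We verify the correlation properties. Let $S\subset\Z^d$ be finite. For non-empty $V\subset S$, the numbers of nets with $W\cap S=V$ are independent, and they are finite by \eqref{eq:anchor}. The restriction $\omega|_S$ is a decreasing function of them, so \textbf{P2} follows from Harris' inequality.

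Let $\mathcal A,\mathcal A'$ be events that depend on finite sets $S,S'$. They become independent once we discard the nets whose wall meets both sets. Therefore
\begin{equation}\label{eq:decouple}
|\P(\mathcal A\cap\mathcal A')-\P(\mathcal A)\P(\mathcal A')|\leq3\sum_{x\in S,\,x'\in S'}\bar\nu(x,x'\in W).
\end{equation}
With \eqref{eq:anchor} and \eqref{eq:growth}, this gives $\chi(n)=O(n^2)$.

Now let $y,y'\in\R^d$ with $L_{k+1}\leq|y-y'|<L_{k+2}$, and suppose that $|p(a)-y|\leq5$ and $|p(a')-y'|\leq5$. Given $(z_1,z_2)$, there are boundedly many candidates for $(a,a')$, and \eqref{eq:iso} forces $|a-a'|>2M_k$. For each candidate, $h(a)-h(a')$ must lie in a given interval of length $20$. By \textbf{G1} and \textbf{G2}, this has probability at most $80/A_k$. Given $h$, the remaining coordinates of $z$ are confined to a set of volume $10^{d-2}$. So the $\nu$-measure of the nets with anchors within distance $5$ of both $y$ and $y'$ is at most $C/A_k=|y-y'|^{-1+o(1)}$. It follows that $\bar\nu(x,x'\in W)\leq|x-x'|^{-1+o(1)}$. By \eqref{eq:decouple}, $\P$ is mixing and satisfies the stated covariance bound.

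\textbf{Step 3:} We show that the nets are unlikely to hit every point of a fork. A \emph{target at $y$} is a union of at most four segments lying within distance $2$ of $y$. A net \emph{hits} a target if the distance between them is at most $3/m$. Given a $k$-fork in $\R^d$ with one target at each of its points, let $H$ be the number of these targets that a net hits. We claim that for every $\lambda>0$ there is an $m$ such that, for all $k\geq0$ and all choices of fork and targets,
\begin{equation}\label{eq:moment}
\int(e^{\lambda H}-1)\,d\bar\nu\leq2^k.
\end{equation}
Forks and targets are preserved by signed permutations, so it suffices to prove this for $\nu$.

Let $\pi$ be the projection onto the first two coordinates. If the segment $[\Phi(a),\Phi(b)]$ is within distance $3/m$ of a target at $y$, then $p(a)$ and $p(b)$ are within distance $5$ of $y$. Thus, for fixed $z$, whether this target is hit depends only on the values $h(a)$ and $\xi_a$ for $a$ in
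\[
I(y):=\{a\in\Z^2:|\pi z+a-\pi y|\leq5\}.
\]

We first treat a single target, with $z$ and $h$ fixed. Boundedly many segments are relevant, and each has length at most $2$. If $[\Phi(a),\Phi(b)]$ causes a hit, then one of the points $(1-t)\Phi(a)+t\Phi(b)$, $t\in\{0,\frac1m,\dots,1\}$, is within distance $5/m$ of the target. Each of these points has a density bounded by $2^d$, and that neighbourhood of the target has volume at most $Cm^{1-d}$. Since $d\geq3$,
\begin{equation}\label{eq:single}
\text{given $z$ and $h$, a target is hit with probability at most }C_0/m,
\end{equation}
where $C_0$ depends only on $d$. We take any $m\geq\max\{3,10^dC_0e^{\lambda+2}\}$.

Condition on all the shifts $s_j$. We prove the following by induction on $k\geq0$. For every $z\in\R^d$, every deterministic $2^{-k}$-Lipschitz function $f$, and every $k$-fork with targets, the net built from $z$ and the $1$-Lipschitz function $h=f+g_1+\dots+g_k$ satisfies
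\begin{equation}\label{eq:induction}
\E[e^{\lambda H}-1]\leq\min\big\{2^{-k},\ \kappa_k\E[H]\big\},\qquad\text{where }\kappa_k:=e^\lambda\prod_{j=0}^{k-1}(1+2^{-j})\leq e^{\lambda+2}.
\end{equation}
For $k=0$ we have $H\in\{0,1\}$, and \eqref{eq:induction} follows from \eqref{eq:single}.

Let $k\geq1$. Write the fork as $F_1\cup F_2$, where $F_i$ is a $(k-1)$-fork rooted at $y_i$, the whole fork is rooted at $y_1$, and $|y_1-y_2|=L_k$. Correspondingly, write $H=H_1+H_2$. Since $f+g_k$ is $2^{-(k-1)}$-Lipschitz, the induction hypothesis applies to $Y_i:=\E[e^{\lambda H_i}-1\mid g_k]$. Every point within distance $5$ of $F_i$ is within distance $L_k/10$ of $y_i$. There are two cases.
\begin{itemize}
\item Suppose that $|\pi y_1-\pi y_2|\geq L_k/2$. Then the sets $\bigcup_{y\in F_i}I(y)$, $i=1,2$, are at distance at least $3L_k/10$, which exceeds $2M_j$ for all $j<k$. By \textbf{G1}, the variables $H_1$ and $H_2$ are independent given $g_k$.
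\item Suppose that $|\pi y_1-\pi y_2|<L_k/2$. If $H_1$ and $H_2$ were both positive, there would be anchors with $|p(a_i)-y_i|\leq L_k/10$. Then $|p(a_1)-p(a_2)|\geq8L_k/10$ and $|a_1-a_2|<7L_k/10$, contrary to \eqref{eq:iso}. So $H_1H_2=0$.
\end{itemize}
In both cases,
\begin{equation}\label{eq:merge}
\E[e^{\lambda H}-1\mid g_k]\leq Y_1+Y_2+Y_1Y_2\leq\min\big\{6\cdot2^{-k},\ (1+2^{-(k-1)})(Y_1+Y_2)\big\}.
\end{equation}
Taking expectations gives the second bound in \eqref{eq:induction}.

For the first bound, fix $a_0\in\Z^2$ with $|\pi z+a_0-\pi y_1|\leq1$. If $H\geq1$, then some anchor $p(a)$ is within distance $2L_k+5$ of $y_1$. Hence $|a-a_0|\leq2L_k+6$, and \eqref{eq:iso} gives $|p(a_0)-y_1|\leq5L_k$. We look at the third coordinate and use $0\leq\sum_{j<k}g_j\leq L_k$. This shows that $g_k(a_0)$ lies in a deterministic interval of length $11L_k$. By \textbf{G2}, that event has probability at most $44L_k/A_k<1/6$. Off this event the left-hand side of \eqref{eq:merge} vanishes, so $\E[e^{\lambda H}-1]\leq2^{-k}$. This completes the induction.

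To pass to $\nu$, absorb the constant $\sum_{j\leq k}g_j(0)$ into $z_3$, which preserves Lebesgue measure. Then apply \eqref{eq:induction} conditionally on $f=\sum_{j>k}(g_j-g_j(0))$ and integrate. By \eqref{eq:anchor} and \eqref{eq:single},
\[
\int(e^{\lambda H}-1)\,d\nu\leq e^{\lambda+2}\int H\,d\nu\leq e^{\lambda+2}\,2^k\,10^d\,C_0/m\leq2^k,
\]
which proves \eqref{eq:moment}. If every target is hit by some net of $\Pi$, then $\sum_{\Gamma\in\Pi}H(\Gamma)\geq2^k$. Markov's inequality and the exponential formula for Poisson processes therefore give
\begin{equation}\label{eq:allhit}
\P(\text{all $2^k$ targets are hit by }\Pi)\leq\exp\Big(-\lambda2^k+\int(e^{\lambda H}-1)\,d\bar\nu\Big)\leq e^{-(\lambda-1)2^k}.
\end{equation}

\textbf{Step 4:} We find an infinite cluster inside a tube. Fix a net $\Gamma_0$, in any of the possible orientations, with tube $U_0$. Call $a\in\Z^2$ \emph{blocked} if its star in $\Gamma_0$ is hit by a net of $\Pi$. By \eqref{eq:iso}, the anchors of $\Gamma_0$ indexed by a $k$-fork of $\Z^2$ form a $k$-fork of $\R^d$, and their stars are targets. So \eqref{eq:allhit} bounds the probability that a given $k$-fork of $\Z^2$ is entirely blocked.

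Let $n_k$ be the number of $k$-forks in $\Z^2$ with a given root. Then $n_0=1$ and $n_k\leq8L_kn_{k-1}^2$. Hence $n_k\leq e^{\beta2^k}$, where $\beta:=\sum_{j\geq1}2^{-j}\log(8L_j)<\infty$.

Call a subset of $\Z^2$ \emph{$*$-connected} if it is connected when points at distance $1$ are joined. If such a set has diameter at least $2L_k$, then for each of its points and each $j\leq k$ it contains a point at distance exactly $L_j$ from that one. By induction, it contains a $k$-fork rooted at any of its points.

Suppose that there is no infinite nearest-neighbour path of unblocked points starting at $0$. By planar duality, $0$ is blocked or is surrounded by a $*$-connected circuit of blocked points. In either case there is a finite $*$-connected blocked set, of some diameter $\Delta$, lying within distance $\Delta$ of $0$. If $k\geq0$ is minimal with $\Delta<2L_{k+1}$, this set contains a $k$-fork rooted within distance $2L_{k+1}$ of $0$. The probability of our supposition is therefore at most
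\[
\sum_{k\geq0}(4L_{k+1}+1)^2\,e^{(\beta+1-\lambda)2^k}.
\]
Since $\log L_k=O(k^2)$, we can fix $\lambda$ so that this sum is at most $1/2$. We then fix $m$ as in Step 3.

Let $U_0(a)\subset U_0$ be the set of vertices within distance $1$ of the star of $a$ dilated by $m$. This set is connected: the vertices within distance $1$ of a point of $\R^d$ form a non-empty box, and two such boxes intersect when their centres are at distance at most $1/2$. Also, $U_0(a)$ and $U_0(b)$ intersect when $a$ and $b$ are neighbours. Every vertex of the wall of a net $\Gamma$ is within distance $2$ of $m\Gamma$, so if $a$ is unblocked, then $U_0(a)$ meets no wall of $\Pi$. It does not meet the wall of $\Gamma_0$ either. Consequently, with probability at least $1/2$, the configuration built from $\Pi\cup\{\Gamma_0\}$ has an infinite cluster meeting $U_0$. The wall of $\Gamma_0$ is closed, so this cluster is contained in $U_0$.

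This holds for every $\Gamma_0$. By the Mecke equation \cite[Theorem 4.1]{LP17}, the expected number of nets of $\Pi$ whose tube contains an infinite cluster of $\omega$ is positive. By \eqref{eq:growth} and $d\geq3$, such a cluster has density zero. Since $\P$ is mixing, $\cN$ is almost surely constant, and by \eqref{eq:density} this constant cannot be finite. Hence $\P(\cN=\infty)=1$.
\end{proof}

\begin{remark}
Step 3 of the proof of Theorem~\ref{thm:main} applies to any finite value of $\cN$ larger than $1$. Thus every ergodic measure satisfying \textbf{P1} and \textbf{P2} has $\cN\in\{0,1,\infty\}$, as Newman and Schulman \cite{NS81} proved under finite energy. By Step 2, $\cN=\infty$ forces $\chi(n)\geq c\log\log n$ for some $c>0$ and all large $n$.
\end{remark}

\begin{remark}
We do not determine the slowest growth of $\chi$ that allows $\cN=\infty$. For mixing measures, our results place it between $\log\log n$ and $n^2$. In particular, Theorem~\ref{thm:main} does not apply to Bernoulli line percolation \cite{HS19}, where $\chi(n)$ is of order $n$. Nor does it contain the theorem of \cite{PS26}, which needs no bound on correlations; the two sets of hypotheses are incomparable.
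\end{remark}

\end{document}
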